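\documentclass[prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gravitational qubits in the Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the helicity qubit of a Dirac particle scattered by a Kerr black hole, with no restriction on the
strength of the field, the wavelength or the direction of incidence. The scattering operator obeys an exact
differential identity at every value of the particle mass $m$. At leading order in $m/E$ the identity gives the
helicity-flip amplitude in terms of derivatives of the massless amplitude with respect to the charge and spin of
the hole. The method also reduces the massive radial problem to a confluent Heun equation, to all orders in $m$,
and determines the splitting of the quasinormal doublets.
\end{abstract}

\maketitle

\section{1. Introduction}

Gravity cannot reverse the helicity of a massless fermion. It can once the fermion has a mass, and the two
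helicity states then form a qubit driven by the gravitational field alone. The transition is of interest for Dirac
neutrinos, whose right-handed states are sterile, and as a problem in which quantum mechanics and general
relativity have to be used together.

Papini \cite{PAP}, following \cite{LPPS}, has calculated this transition in the Lense-Thirring metric. Let a
neutrino of mass $m$ and energy $E$ pass a source of mass $M$ and angular momentum $aM$ at impact parameter $b$,
in the equatorial plane and in the sense of rotation. In units $G=\hbar=c=1$, his result for a complete passage is
\begin{equation}\label{pap}
P_{L\to R}\simeq\left(\frac{m}{E}\right)^2\left(\frac{M}{b}\right)^2\left(1-\frac{a}{b}\right)^2 .
\end{equation}
For motion parallel to the axis the term in $a$ is absent. Besides $m\ll E$, the calculation assumes that the
field is weak, that it is linear in $a$ and that the particle follows a ray.

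The first two assumptions can be removed as long as the third is kept. Parallel transport along Kerr geodesics was
solved by Marck \cite{MAR}, and the rotation of a spin on scattering orbits has been calculated in
\cite{DVO,GS}. Less is known about the wave equation, which is needed when $ME$ or the angular momentum is not
large. For the Schwarzschild metric there are the Born amplitude \cite{DL}, numerical phase shifts \cite{DDL} and
approximate analytic ones \cite{CCS}. For the Kerr metric, Dai \cite{DAI} expanded in $m$ and obtained the flip
amplitudes between different angular modes. These are proportional to $am$ and vanish if the hole does not rotate.
The amplitude that leaves the mode unchanged, which is the one responsible for (\ref{pap}), was not evaluated
there. A basic difficulty is that the massless radial equation is a confluent Heun equation, for which series
solutions are available \cite{MST,BON}, whereas the mass adds a further singular point \cite{KRA}.

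We show that the mass can be exchanged for a change of the background. Let ${\cal R}^0_\lambda$ be the reflection
coefficient of a massless, neutral wave with angular eigenvalue $\lambda$ in the Kerr-Newman metric of charge $Q$.
The missing amplitude in the Kerr metric is, at leading order in $m/E$,
\begin{equation}\label{intro}
F_{\lambda\lambda}=\frac{m}{2E\lambda}\left(2M^2\frac{\partial}{\partial Q^2}-a\frac{\partial}{\partial a}
-2iME\right){\cal R}^0_\lambda\,\bigg|_{Q=0}.
\end{equation}
This holds for all $ME>0$, all $0\le a<M$ and all modes, and includes absorption by the horizon. It is the
massless limit of an operator identity, Eq.~(\ref{ward}), that is valid for every $m<E$.

The tool is a monodromy preserving deformation of Painlev\'e V type \cite{JM}. Such deformations have been used
to solve the Heun equations of black hole physics \cite{CN}. Batic, Schmid and Winklmeier \cite{BSW} used them for
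the massive angular Dirac equation, and the differential equation for $\lambda$ that we need is theirs. The idea
that the mass can be moved into the frequency term of the radial equation goes back to a change of variable of
Chandrasekhar \cite{CHA}. What appears to be new is that, in the Kerr metric, the radial and angular deformations
are one and the same variation of physical parameters. We determine its action on the scattering operator.

We first recall the separated equations \cite{CHA,PAGE}, in the conventions of \cite{DD}. Put
$\Delta=r^2-2Mr+a^2+Q^2=(r-M)^2-r_0^2$, with $r_0>0$, and $q=eQ$, where $e$ is the charge of the particle. The
equations contain $Q$ and $e$ only through $Q^2$ and $q$, which we treat as independent real parameters. In
Carter's tetrad, with the spin quantized along the radial direction, the chiral components of the Dirac field are
\begin{equation}\label{sep}
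\psi_R=\frac{\Delta^{-1/4}e^{-iEt+ik\phi}}{\sqrt{(r-ia\cos\theta)\sin\theta}}
\begin{pmatrix}R_1Y_1\\R_2Y_2\end{pmatrix},\qquad
\psi_L=-\frac{\Delta^{-1/4}e^{-iEt+ik\phi}}{\sqrt{(r+ia\cos\theta)\sin\theta}}
\begin{pmatrix}R_2Y_1\\R_1Y_2\end{pmatrix},
\end{equation}
where $k$ is a half-integer. The columns $R=(R_1,R_2)^T$ and $Y=(Y_1,Y_2)^T$ satisfy
\begin{equation}\label{rad}
\sqrt{\Delta}\,\partial_rR=\begin{pmatrix}iK/\sqrt{\Delta}&\lambda+imr\\ \lambda-imr&-iK/\sqrt{\Delta}\end{pmatrix}R\,,
\qquad K=E(r^2+a^2)-ak-qr\,,
\end{equation}
\begin{equation}\label{ang}
{\cal J}Y=\lambda Y\,,\qquad
{\cal J}=-i\sigma_2\partial_\theta-\frac{k}{\sin\theta}\,\sigma_1+aE\,{\cal G}+am\,{\cal C}\,,\qquad
{\cal G}=\sigma_1\sin\theta\,,\quad {\cal C}=\sigma_3\cos\theta\,.
\end{equation}
The operator ${\cal J}$ is self-adjoint on the square integrable columns on $(0,\pi)$, with a domain that does not
depend on $aE$ and $am$. Its spectrum is discrete and simple, and its eigenvalues and normalized eigenfunctions
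$Y_\lambda$ depend analytically on these two parameters \cite{BSW}. At $a=0$ one has $\lambda=\pm(j+1/2)$. At
$m=0$ the value $\lambda=0$ never occurs, because the corresponding solutions
$Y_{1,2}\propto(\tan\frac{\theta}{2})^{\pm k}e^{\pm aE\cos\theta}$ are not square integrable.

Section 2 defines the qubit and Section 3 constructs the deformation. The helicity transitions are derived in
Section 4, and the higher orders in the mass are treated in Section 5. In Section 6 we recover and extend
(\ref{pap}). Section 7 deals with quantum beats, and Section 8 collects the results.

\section{2. The helicity qubit}

Set $r=M+r_0x$ and $x=\cosh\xi$. Eq.~(\ref{rad}) becomes
\begin{equation}\label{sys}
\partial_\xi R=AR\,,\qquad
A=\begin{pmatrix}iV&w_0+w_1x\\ \tilde w_0+\tilde w_1x&-iV\end{pmatrix},\qquad
V=\nu\sinh\xi+\frac{\alpha x+\beta}{\sinh\xi}\,,
\end{equation}
where
\begin{equation}\label{par}
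\nu=Er_0\,,\quad \alpha=2ME-q\,,\quad \beta=\frac{E(2M^2-Q^2)-ak-qM}{r_0}\,,\quad
w_0=\lambda+imM\,,\quad w_1=imr_0
\end{equation}
and $\tilde w_{0,1}=w_{0,1}^*$. It is useful to regard the seven parameters of (\ref{sys}) as independent. We call
them real when $\nu,\alpha,\beta$ are real and $\tilde w_{0,1}=w_{0,1}^*$.

For large $x$ one has $\partial_xR=[A_0+A_1/x+O(x^{-2})]R$, with
\begin{equation}
A_0=\begin{pmatrix}i\nu&w_1\\ \tilde w_1&-i\nu\end{pmatrix},\qquad
A_1=\begin{pmatrix}i\alpha&w_0\\ \tilde w_0&-i\alpha\end{pmatrix}.
\end{equation}
Define $\tau$ and $\eta$ by ${\rm tr}A_0^2=-2\tau^2$ and ${\rm tr}A_0A_1=-2\tau\eta$, that is
\begin{equation}\label{taueta}
\tau^2=\nu^2-w_1\tilde w_1\,,\qquad \tau\eta=\alpha\nu-\tfrac12\left(w_1\tilde w_0+w_0\tilde w_1\right).
\end{equation}
For the values (\ref{par}), $\tau=pr_0$ and $\eta=(\alpha E-m^2M)/p$, where $p=\sqrt{E^2-m^2}>0$. The unimodular
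matrix
\begin{equation}\label{U}
U=\frac{1}{\sqrt{2\tau(\nu+\tau)}}\begin{pmatrix}\nu+\tau&iw_1\\ -i\tilde w_1&\nu+\tau\end{pmatrix}
\end{equation}
gives $U^{-1}A_0U=i\tau\sigma_3$, and the diagonal part of $U^{-1}A_1U$ is $i\eta\sigma_3$. By the theory of
irregular singular points \cite{WAS}, there is a unique fundamental matrix with the expansion
\begin{equation}\label{Phi}
\Phi=U\left[1+\frac{X}{x}+O(x^{-2})\right]e^{i\varphi\sigma_3}\,,\qquad \varphi=\tau x+\eta\ln2\tau x\,,
\end{equation}
in $|\arg\tau x|<\pi$, where $X$ is a constant matrix. It is holomorphic in the parameters, and the expansion can
be differentiated with respect to them.

The horizon $\xi=0$ is a regular singular point with exponents $\pm i(\alpha+\beta)$. The ingoing solution defines
two amplitudes $c_\pm$ and the reflection coefficient ${\cal R}$,
\begin{equation}\label{hor}
R=\xi^{-i(\alpha+\beta)}\left[\begin{pmatrix}0\\1\end{pmatrix}+O(\xi)\right]
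=\Phi\begin{pmatrix}c_+\\c_-\end{pmatrix},\qquad {\cal R}=\frac{c_+}{c_-}\,.
\end{equation}
For real parameters $|R_2|^2-|R_1|^2$ is constant, and therefore $|c_-|^2-|c_+|^2=1$. It follows that
$|{\cal R}|<1$ and that ${\cal R}$ is holomorphic near any real point with $\nu,\tau>0$.

Inserting the first column of $U$ in (\ref{sep}) gives the outgoing wave
$\psi_{R,L}\propto\sqrt{E\pm p\sigma_3}\,\sigma_3Y$. The second gives the incoming wave
$\psi_{R,L}\propto-\sqrt{E\mp p\sigma_3}\,\sigma_3Y$. These are free spinors of radial momentum $p$ and $-p$.
Hence $Y_1$ and $Y_2$ are, up to signs, the amplitudes for spin along and against the outward radial direction.
The helicity is $\sigma_3$ for outgoing waves and $-\sigma_3$ for incoming ones.

The phase $\varphi$ is the same for all modes. The scattering operator, which takes the incoming angular profile
to the outgoing one, is therefore
\begin{equation}\label{S}
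S=\sum_\lambda{\cal R}_\lambda\,|Y_\lambda\rangle\langle Y_\lambda|\,,\qquad \|S\|\le1\,.
\end{equation}
Taken for all $k$, it describes every direction of incidence. Its helicity-reversing part $F$ is the part that
commutes with $\sigma_3$. The substitution $R\to\sigma_3R$ shows that ${\cal R}$ changes sign when $\lambda$ and
$m$ both do, and (\ref{ang}) gives $\sigma_3{\cal J}(m)\sigma_3=-{\cal J}(-m)$. Thus $\sigma_3S(m)\sigma_3=-S(-m)$
and
\begin{equation}\label{F}
F=\tfrac12\left(S+\sigma_3S\sigma_3\right)=\tfrac12\left[S(m)-S(-m)\right].
\end{equation}
The flip amplitude is the part of $S$ that is odd in the mass.

\section{3. Deformation of the radial equation}

Let the parameters depend on a variable $s$, with $\alpha$ and $\beta$ fixed, and let a dot denote $d/ds$ at fixed
$\xi$. Introduce
\begin{equation}
B=\begin{pmatrix}i(\nu x+g)&w_1\sinh\xi\\ \tilde w_1\sinh\xi&-i(\nu x+g)\end{pmatrix},
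\end{equation}
where $g$ does not depend on $\xi$ and is otherwise arbitrary. We require
\begin{equation}\label{zc}
\dot A=\partial_\xi B+[B,A]\,.
\end{equation}
The diagonal elements of (\ref{zc}) give $i\dot\nu=i\nu+w_1\tilde w_0-w_0\tilde w_1$. The upper right element is
\[
\dot w_0+\dot w_1x=w_1x+2i(\nu x+g)(w_0+w_1x)-2iw_1\left[\nu(x^2-1)+\alpha x+\beta\right],
\]
in which the terms in $x^2$ cancel. The lower left element is similar. Eq.~(\ref{zc}) is therefore equivalent to
\begin{eqnarray}\label{flow}
\dot\nu&=&\nu-i(w_1\tilde w_0-w_0\tilde w_1)\,,\nonumber\\
\dot w_1&=&w_1+2i\nu w_0+2i(g-\alpha)w_1\,,\\
\dot w_0&=&2igw_0+2i(\nu-\beta)w_1\,,\nonumber
\end{eqnarray}
together with the equations obtained from the last two by $w\to\tilde w$ and $i\to-i$. In matrix form,
\[
\dot A_0=A_0+[A_0,A_1-ig\sigma_3]\,,\qquad \dot A_1=ig[\sigma_3,A_1]+i(\beta-\nu)[A_0,\sigma_3]\,.
\]
The derivatives of ${\rm tr}A_0^2$ and ${\rm tr}A_0A_1$ then yield
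\begin{equation}\label{inv}
\dot\tau=\tau\,,\qquad\dot\eta=0\,.
\end{equation}

By (\ref{zc}), $\dot R-BR$ solves (\ref{sys}) whenever $R$ does. We apply this at both ends, first for real
parameters and real $g$. At the horizon $B\to i(\nu+g)\sigma_3$, and the exponent in (\ref{hor}) does not depend on
$s$. Hence $\dot R-BR$ is again ingoing, and its leading term shows that
\begin{equation}\label{dotR}
\dot R-BR=i(\nu+g)R\,.
\end{equation}

At infinity we use the fact that $N=\Phi^{-1}(\dot\Phi-B\Phi)$ does not depend on $x$. We have
$B=xA_0+ig\sigma_3+O(1/x)$ and, by (\ref{inv}), $\dot\varphi=\tau x+\eta$. On substituting (\ref{Phi}) the terms
linear in $x$ cancel and leave
\begin{equation}\label{N}
e^{i\varphi\sigma_3}Ne^{-i\varphi\sigma_3}=U^{-1}\dot U+i\eta\sigma_3-ig\,U^{-1}\sigma_3U-i\tau[\sigma_3,X]+O(1/x)\,.
\end{equation}
The right-hand side has a traceless limit, while the off-diagonal elements on the left oscillate unless they
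vanish. Thus $N=in\sigma_3$ for some number $n$. The commutator has no diagonal part, and (\ref{U}), (\ref{flow})
and (\ref{taueta}) give
\[
(U^{-1}\sigma_3U)_{11}=\frac{\nu}{\tau}\,,\qquad
(U^{-1}\dot U)_{11}=\frac{\tilde w_1\dot w_1-w_1\dot{\tilde w}_1}{4\tau(\nu+\tau)}
=i\left[\frac{g(\nu-\tau)}{\tau}+\frac{\alpha\tau-\eta\nu}{\nu+\tau}\right].
\]
Adding these contributions, and comparing (\ref{dotR}) with (\ref{hor}), we obtain
\begin{equation}\label{law}
\dot c_\pm=i(\nu+g\mp n)\,c_\pm\,,\qquad \dot{\cal R}=-2in\,{\cal R}\,,\qquad
n=\frac{(\alpha+\eta)\tau}{\nu+\tau}-g\,.
\end{equation}
These are relations between holomorphic functions of the parameters and their first derivatives. They therefore
extend from real to complex values of the parameters and of $g$.

\section{4. Neutrino helicity transitions}

Consider the two derivatives
\begin{equation}
{\cal D}=a\,\partial_a-2M^2\partial_{Q^2}\,,\qquad {\cal L}=E\,\partial_m+m\,\partial_E+2Mm\,\partial_q\,,
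\end{equation}
taken at fixed $M$ and $k$ and evaluated in the Kerr metric, $Q^2=q=0$. For a mode of eigenvalue $\lambda$, let
the dot now stand for ${\cal D}+2\lambda{\cal L}$. We show that this variation is a deformation of the type
(\ref{flow}).

We begin with the angular equation. From (\ref{ang}),
\begin{equation}\label{anti}
\{{\cal J},{\cal C}\}=-{\cal G}+2am\cos^2\theta\,,\qquad \{{\cal J},{\cal G}\}=-{\cal C}-2k+2aE\sin^2\theta\,.
\end{equation}
In particular ${\cal C}$ and ${\cal G}$ preserve the domain of ${\cal J}$. With
${\cal H}=aE\,{\cal C}+am\,{\cal G}$, one finds
\[
\dot{\cal J}=aE\,{\cal G}+am\,{\cal C}+2\lambda{\cal H}=2\lambda{\cal H}-\{{\cal J},{\cal H}\}+2am(aE-k)\,.
\]
The derivative of ${\cal J}Y=\lambda Y$ becomes
$({\cal J}-\lambda)(\dot Y-{\cal H}Y)=[\dot\lambda-2am(aE-k)]Y$. Since ${\cal J}$ is self-adjoint and $\lambda$ is
simple,
\begin{equation}\label{dotlam}
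\dot\lambda=2am(aE-k)\,,\qquad \dot Y={\cal H}Y+{\rm const}\times Y\,.
\end{equation}
The first relation is the equation of \cite{BSW}.

We turn to the radial parameters (\ref{par}). From $r_0^2=M^2-a^2-Q^2$ one has ${\cal D}r_0=r_0$. Also
\[
{\cal D}(\beta r_0)=2M^2E-ak=\beta r_0\,,\qquad {\cal L}(\beta r_0)=0\,,\qquad {\cal D}\alpha={\cal L}\alpha=0\,.
\]
Therefore $\dot\alpha=\dot\beta=0$, as required. With the help of (\ref{dotlam}), the other parameters vary as
\begin{equation}\label{phys}
\dot\nu=(E+2\lambda m)r_0\,,\qquad \dot w_1=i(m+2\lambda E)r_0\,,\qquad \dot w_0=2am(aE-k)+2i\lambda ME\,.
\end{equation}
Since $(\beta-\nu)r_0=M^2E+a(aE-k)$, these are exactly the right-hand sides of (\ref{flow}) for $g=ME$. The change
of $\lambda$ that the radial deformation demands is the one that the angular equation supplies. Finally,
$\alpha+\eta=M(E+p)^2/p$, so that $n=Mp$, and (\ref{law}) becomes
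\begin{equation}\label{mode}
({\cal D}+2\lambda{\cal L})\,{\cal R}_\lambda=-2iMp\,{\cal R}_\lambda\,.
\end{equation}
Here the derivatives include the dependence of $\lambda$ on $aE$ and $am$.

To pass to the operator $S$, let the physical parameters vary smoothly with $s$ and write
\[
S(s)Y(0)={\cal R}(s)Y(s)-S(s)\left[Y(s)-Y(0)\right].
\]
Because $\|S\|\le1$, this shows that $S(s)$ is continuous on each eigenfunction, and hence on every vector. The
same equation then shows that $S(s)Y(0)$ is differentiable at $s=0$, with
\begin{equation}\label{dS}
\dot S\,Y=\dot{\cal R}\,Y+({\cal R}-S)\dot Y\,.
\end{equation}
Inserting (\ref{dotlam}) and (\ref{mode}), and using $({\cal R}-S){\cal H}Y=[{\cal H},S]Y$, we obtain
\begin{equation}\label{ward}
{\cal D}S+2\,({\cal L}S)\,{\cal J}=[{\cal H},S]-2iMp\,S
\end{equation}
on all finite combinations of angular eigenfunctions. This identity is exact for $|m|<E$ and $0\le a<M$.

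At $m=0$, ${\cal L}$ reduces to $E\partial_m$ and ${\cal J}$ is invertible. By (\ref{F}), $F=m\,\partial_mS+o(m)$.
The helicity-flip operator is therefore
\begin{equation}\label{main}
F=\frac{m}{2E}\left\{\left(2M^2\partial_{Q^2}-a\,\partial_a-2iME\right)S^0
+aE\left[\sigma_3\cos\theta,\,S^0\right]\right\}{\cal J}^{-1}+o(m)\,,
\end{equation}
where $S^0$ is the scattering operator of a massless, neutral fermion and ${\cal J}$ is taken at $m=0$. The error
is meant in norm, on each massless eigenfunction, at fixed $E$, $M$ and $a$.

The diagonal elements of (\ref{main}) are those announced in (\ref{intro}). The others follow most easily from
(\ref{dS}) and
$\langle Y_{\lambda'}|\partial_mY_\lambda\rangle=a\langle Y_{\lambda'}|{\cal C}|Y_\lambda\rangle/(\lambda-\lambda')$.
They are
\begin{equation}\label{off}
F_{\lambda'\lambda}=am\,\frac{{\cal R}^0_\lambda-{\cal R}^0_{\lambda'}}{\lambda-\lambda'}\,
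\langle Y_{\lambda'}|{\cal C}|Y_\lambda\rangle\,,\qquad \lambda'\ne\lambda\,,
\end{equation}
and have the form found in \cite{DAI}.

A left-handed incoming wave has the profile $Z=(1+\sigma_3)Y_\lambda/\sqrt2$. The reflection
$\Pi Y(\theta)=\sigma_1Y(\pi-\theta)$ commutes with ${\cal J}$ and $F$ and anticommutes with $\sigma_3$. Since
$Y_\lambda$ is an eigenfunction of $\Pi$, it follows that $\|Z\|=1$ and $\|FZ\|=\|FY_\lambda\|$. The probability
that the particle returns to infinity right-handed is thus
\begin{equation}\label{P}
P_{L\to R}=\left(\frac{m}{E}\right)^2
\frac{\left|\left(2M^2\partial_{Q^2}-a\,\partial_a-2iME\right){\cal R}^0_\lambda\right|^2}{4\lambda^2}
+\sum_{\lambda'\ne\lambda}|F_{\lambda'\lambda}|^2+o(m^2)\,.
\end{equation}
Eqs.~(\ref{main}) and (\ref{P}) replace (\ref{pap}) in fields of arbitrary strength and at arbitrary wavelength.
No new radial functions are needed to evaluate them. The massless system is the spin-1/2 Teukolsky equation, it
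depends only on $\nu,\alpha,\beta$ and $\lambda$, and ${\cal D}$ acts on it as
$\nu\partial_\nu+({\cal D}\lambda)\partial_\lambda$.

\section{5. Higher orders in the mass}

The deformation can also be integrated. In this section $Q$ and $q$ are arbitrary, subject to $r_0>0$. Choose
$g=(\alpha+\eta)\tau/(\nu+\tau)$. Then $n=0$ and ${\cal R}$ is constant along the solutions of (\ref{flow}), which
is a holomorphic system near the massless values of the parameters.

Take (\ref{par}) as initial data at $s=0$, with $\lambda$ the exact eigenvalue at mass $m$. The solution is
holomorphic in $s$ and $m$. For $m=0$ it has $w_1(0)=0$ and $\dot w_1(0)=2i\nu\lambda\ne0$. By the implicit
function theorem, $w_1$ has a unique small zero $s_*(m)$, which is holomorphic near $m=0$. We mark the values
taken there by a subscript $*$.

When $w_1=0$, (\ref{taueta}) gives $\tau=\nu$ and $w_0\tilde w_1=2\nu(\alpha-\eta)$. The first row of (\ref{sys})
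reads $w_0R_2=(\partial_\xi-iV)R_1$, and the second becomes
\begin{equation}\label{heun}
(\partial_\xi+iV)(\partial_\xi-iV)R_1=\left[\Lambda+2\nu(\alpha-\eta)x\right]R_1\,,\qquad \Lambda=w_0\tilde w_0\,.
\end{equation}
In the variable $x$ this equation has regular singular points at $x=\pm1$, an irregular one of rank one at
infinity, and no other. It is a confluent Heun equation.

Let $h(\nu,\Lambda;\alpha,\beta,\eta)$ be its reflection coefficient, defined by (\ref{hor}) for the column
$(R_1,(\partial_\xi-iV)R_1)^T$, that is, for $w_0=1$. Replacing $R_2$ by $w_0R_2$ conjugates $U$ and $\Phi$ by
${\rm diag}(1,w_0)$ and so divides ${\cal R}$ by $w_0$. Using (\ref{inv}), we conclude that
\begin{equation}\label{all}
{\cal R}_\lambda=w_{0*}\;h(\nu_*,\Lambda_*;\alpha,\beta,\eta)\,,\qquad \nu_*=p\,r_0\,e^{s_*}\,,
\end{equation}
where $\alpha$, $\beta$ and $\eta$ keep their physical values.

For each mode and all sufficiently small $m$, the massive reflection coefficient is therefore exactly a connection
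coefficient of the confluent Heun equation, the object studied in \cite{MST,BON}. The quantities $s_*$, $w_{0*}$
and $\Lambda_*$ are convergent power series in $m$, whose coefficients follow from (\ref{flow}) by
differentiation alone. For a neutral particle they begin
\[
s_*=-\frac{m}{2E\lambda}+O(m^2)\,,\qquad w_{0*}=\lambda-imM+O(m^2)\,,\qquad \Lambda_*=\lambda^2+O(m^2)\,.
\]
In that case $\eta-\alpha=M(E-p)^2/p=O(m^4)$, and for $\eta=\alpha$ Eq.~(\ref{heun}) is the massless equation.
Massless radial functions thus suffice through order $m^3$. Eqs.~(\ref{S}) and (\ref{F}) convert (\ref{all}) into
flip amplitudes.

\section{6. Weak fields}

We now evaluate (\ref{intro}) for $\epsilon=ME\ll1$. Unlike the preceding sections, this one is perturbative and
relies on the usual matching of a near and a far zone. Let $\kappa=j+1/2\ge2$ and $\lambda>0$. With $y=\nu x$ and
$R=(u+iv,u-iv)^T$, the massless system is
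\[
u'=-{\sf V}v+{\sf W}u\,,\qquad v'={\sf V}u-{\sf W}v\,,\qquad
{\sf V}=1+\frac{\alpha y+\beta\nu}{y^2-\nu^2}\,,\qquad {\sf W}=\frac{\lambda}{\sqrt{y^2-\nu^2}}\,.
\]
For $\nu\ll y\ll1$ its solutions behave as $y^{\pm\kappa}$. The horizon therefore affects ${\cal R}^0_\lambda$
only at order $\epsilon^{2\kappa}$, which is beyond the order kept. We can write
${\cal R}^0_\lambda=e^{2i\vartheta}$ with $\vartheta$ real, so that
\begin{equation}\label{Fth}
F_{\lambda\lambda}=-\frac{im}{E\lambda}\left(\epsilon+{\cal D}\vartheta\right){\cal R}^0_\lambda\,.
\end{equation}

We expand about the Coulomb problem ${\sf V}=1+\alpha/y$, ${\sf W}=\lambda/y$. Its regular solution has
$e^{2i\vartheta_C}\propto\lambda\,e^{-i\pi\ell}\,\Gamma(\ell-i\alpha)/\Gamma(\ell+1+i\alpha)$, with
$\ell^2=\lambda^2-\alpha^2$ \cite{BLP}. Put $I=u^2+v^2$, $\Sigma=u^2-v^2$ and $\Theta=2uv$, normalized so that
$I\to1$ at infinity. Let $I_l=\int_0^\infty I\,y^{-l}dy$, and define $\Sigma_l$ and $\Theta_l$ in the same way.
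The relation $(u\,\delta v-v\,\delta u)'=I\,\delta{\sf V}-\Theta\,\delta{\sf W}$ gives
$\delta\vartheta=\int(I\,\delta{\sf V}-\Theta\,\delta{\sf W})dy$. To first order in $\beta\nu$ and $\nu^2$,
\begin{equation}\label{Dth}
{\cal D}\vartheta=\beta\nu\,I_2+\nu^2\left(2\alpha I_3-\lambda\Theta_3\right)-\Theta_1\,{\cal D}\lambda\,,\qquad
\Theta_1=-\partial_\lambda\vartheta_C=\frac{\pi}{2}+\alpha\left[\psi'(\lambda)-\frac{1}{2\lambda^2}\right]+O(\alpha^2)\,,
\end{equation}
where $\psi'$ is the trigamma function.

The other moments follow by partial integration of $I'=2{\sf W}\Sigma$, $\Theta'=2{\sf V}\Sigma$ and
$\Sigma'=2{\sf W}I-2{\sf V}\Theta$. One finds $2\lambda\Sigma_1=1$ and, for $l=1,2$,
\[
lI_{l+1}=2\lambda\Sigma_{l+1}\,,\qquad l\Theta_{l+1}=2\Sigma_l+2\alpha\Sigma_{l+1}\,,\qquad
l\Sigma_{l+1}=2\lambda I_{l+1}-2\Theta_l-2\alpha\Theta_{l+1}\,.
\]
Hence
\[
\Sigma_2=\frac{2\Theta_1+2\alpha/\lambda}{4\ell^2-1}\,,\qquad \Sigma_3=\frac{1}{\lambda(\lambda^2-1)}+O(\alpha)\,.
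\]
The expectation values of (\ref{anti}) at $a=0$ give $\langle{\cal G}\rangle=-4k\kappa/(4\kappa^2-1)$. To first
order in $a$, therefore, $\lambda-\kappa={\cal D}\lambda=-4akE\kappa/(4\kappa^2-1)$.

Substitute these results in (\ref{Dth}), with $\alpha=2\epsilon$ and $\beta\nu=2\epsilon^2-akE$. The part
independent of $a$ is $\epsilon^2\kappa(3\Sigma_2+\alpha\Sigma_3)$. In the part linear in $a$ the terms in
$\Theta_1$ cancel and leave $-8\epsilon\,akE/(4\kappa^2-1)$. There are no terms in $a$ alone, because for $M=Q=0$
space-time is flat and $S^0$ is a constant multiple of $\Pi$. Eq.~(\ref{Fth}) becomes
\begin{equation}\label{weak}
F_{\lambda\lambda}=-\frac{imM}{\kappa}\,{\cal R}^0_\lambda
\left[1+\frac{3\pi\kappa ME-4kaE}{4\kappa^2-1}+C_\kappa(ME)^2+\dots\right],
\end{equation}
\[
C_\kappa=\frac{12\kappa\,\psi'(\kappa)+12-6/\kappa}{4\kappa^2-1}+\frac{2}{\kappa^2-1}\,.
\]
The terms omitted from the bracket are of order $aME^2$, $a^2E^2$ and $(ME)^3$. Since ${\cal C}$ commutes with
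$\Pi$, the elements (\ref{off}) vanish in flat space. They contribute to (\ref{P}) only at relative order
$a^2E^2$.

For large $\kappa$, put $b=\kappa/E$ and $k=\kappa\cos\iota$, where $\iota$ is the inclination of the orbit. Then
$C_\kappa\simeq8/\kappa^2$ and
\begin{equation}\label{ray}
P_{L\to R}\simeq\left(\frac{m}{E}\right)^2\left(\frac{M}{b}\right)^2
\left[1-\frac{a}{b}\cos\iota+\frac{3\pi M}{4b}+\frac{8M^2}{b^2}+\dots\right]^2 .
\end{equation}
The first two terms reproduce (\ref{pap}) for $\iota=0$, and the result of \cite{PAP} for motion parallel to the
axis for $\iota=\pi/2$. The next term is larger than the rotational one for every black hole, since
$3\pi M/4>a$.

\section{7. Quantum beats}

For $m=0$ the modes $\lambda$ and $-\lambda$ have the same quasinormal frequency $E_0$, and their sum and
difference have definite helicity. The mass splits each such doublet, as found numerically in \cite{KZ}, and the
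helicity of the ringing field then beats at the difference frequency.

Quasinormal frequencies are zeros of the analytic continuation of $c_-$ in $E$. Let $E_\lambda$ be a simple zero,
at a point where $\lambda$ and the solution (\ref{hor}) are analytic. By (\ref{law}), $\dot c_-$ vanishes where
$c_-$ does. Hence ${\cal D}+2\lambda{\cal L}$ annihilates $E-E_\lambda$ at $E=E_\lambda$, and in the Kerr metric
\begin{equation}
{\cal D}E_\lambda+2\lambda\left(E_\lambda\,\partial_m+2Mm\,\partial_q\right)E_\lambda=2\lambda m\,.
\end{equation}
Setting $m=0$ and using $E_{-\lambda}(m)=E_\lambda(-m)$, we obtain, for $\lambda\ne0$,
\begin{equation}\label{beat}
E_\lambda-E_{-\lambda}=\frac{m}{\lambda}\left(2M^2\partial_{Q^2}-a\,\partial_a\right)\ln E_0+O(m^3)\,.
\end{equation}
The real part is the beat frequency and the imaginary part measures the difference of the damping rates. Both are
fixed by the massless Kerr-Newman spectrum. For $a=0$ and large $\kappa$, for instance, $E_0$ is approximately
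$\kappa$ times the frequency of the circular light orbit, $E_0\simeq\kappa(1+Q^2/6M^2)/(3\sqrt3M)$, and the beat
frequency is $m/(3\kappa)$.

\section{8. Summary}

The helicity of a massive fermion scattered by a Kerr black hole is a gravitational qubit that can be treated
without weak-field or ray approximations. A single variation of the physical parameters deforms the radial and the
angular equation together, and leads to the identity (\ref{ward}) for all $m<E$.

Its massless limit, (\ref{main}) and (\ref{P}), gives the $\nu_L\to\nu_R$ transition at leading order in $m/E$,
exactly in $ME$ and $a/M$ and in every mode. The result of \cite{PAP} is the first term of an expansion for weak
fields and large angular momenta. Eq.~(\ref{weak}) carries that expansion to finite $j$ and to higher orders in
$M$. Eq.~(\ref{all}) extends the reduction of the radial problem to all orders in the mass, and (\ref{beat}) gives
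the beat frequency of the quasinormal doublets.

The results are expressed through connection coefficients of the confluent Heun equation, which are not
elementary. The expansions in $m$ have been established mode by mode. We have not shown that they are uniform in
the mode, nor estimated the radius of convergence in (\ref{all}), and the extreme case $a=M$ is not covered.

\end{document}
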